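# Finite populations lower the carrying capacity of soft-bound Gompertz growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soft bound limits each step of a diffusing variable to a fixed fraction of its distance from a ceiling. Mandrà, Cosentino Lagomarsino and Gherardi showed that the edge of the support then follows the Gompertz law. This work determines the observable counterpart of that edge, the largest of $N$ individuals, at all times. The results hold for every positive Hölder jump distribution and for a broad class of genealogies. The maximum follows a Gompertz curve with the same rate $\alpha$, but the logarithm of its carrying capacity is lowered by an explicit amount of order $\sqrt{\log N}\,e^{-\sqrt{2\alpha\log N}}$. We find exactly how long this law holds along a trajectory, and we obtain its fluctuations, which cross over from Weibull to Gumbel. In an exponentially growing clade, the approach to the ceiling is instead a stretched exponential. The same analysis gives the tail of the stationary shoulder up to a factor $1+o(1)$.

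## I. Introduction

The largest member of a population is often its best documented one, and its history carries information about the constraints on growth. The maximum body mass of land mammals, for example, saturates along a curve well described by the Gompertz function [1].

Soft bounds were proposed in Ref. [2] to describe the sizes of software packages and of mammalian species. Reference [3] showed that they produce a stationary distribution with a skewed shoulder, and a Gompertz law for the largest point of the support. That point, however, is the maximum of an infinite population. The corrections due to a finite number $N$ of individuals were not computed in Ref. [3], where they were expected to be negligible for the empirical values of $N$.

Here we solve the finite-population problem. Let $\Lambda_{\max}$ be the ceiling of the logarithmic size, $X^{(N)}_t$ the largest logarithmic size at time $t$, and $q=e^{-\alpha}$ the contraction factor of the bound. We prove that, uniformly in time,

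$$
\Lambda_{\max}-X_t^{(N)}=(1+o(1))\left[(\Lambda_{\max}-X_0)\,e^{-\alpha t}+\delta_N\right], \tag{1}
$$

$$
\delta_N=\frac{\tau\,e^{-\alpha\tau}}{e\,c\,\sqrt q},\qquad \tau=\sqrt{\frac{2\log N}{\alpha}} . \tag{2}
$$

The jump distribution enters through a single constant $c$, and the genealogy only through $N$. The first term of Eq. (1) is the law of Ref. [3]. It dominates for only about $\tau$ generations. The second term decays more slowly than any power of $N$.

## II. Background. The Gompertz edge and related results

In the model of Refs. [2, 3], a logarithmic size $x$ can jump down to a hard bound $\Lambda_{\min}$, and up to $x+\gamma(\Lambda_{\max}-x)$, with $0<\gamma<1$. Iterating the largest jump shows that the edge of the support lies at distance $q^t(\Lambda_{\max}-X_0)$ from the ceiling, where $q=1-\gamma$. Reference [3] also computed the stationary density for a flat jump distribution, on the first three of infinitely many intervals. The maximum of a large population is governed by the opposite end of this sequence, where the intervals accumulate at the ceiling.

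The closest mathematical results concern small values of a series $\sum_j q^j\xi_j$ with independent, identically distributed positive terms. Sharp asymptotics for such series are due to Dunker, Lifshits and Linde [4] and to Borovkov and Ruzankin [5]. Their form, a Gaussian in the logarithm with a periodic correction, goes back to de Bruijn [6]. It also occurs in branching processes with immigration, where Sidorova [7] described how the rare event is realized. Logarithmic tails and lower envelopes of affine recursions are studied in Ref. [8], and extremal particles of branching Markov chains in Ref. [9]. Slowly decaying finite-$N$ corrections are familiar from travelling fronts [10].

These results do not give Eq. (1). Under a soft bound the increments depend on the current state. Moreover, the time is of the same order as the number of steps needed to reach the tail, so stationary asymptotics are not enough. We need an estimate that is uniform in time, and to our knowledge none was available.

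## III. Soft-bound diffusion on a genealogy

We choose units with $\Lambda_{\max}-\Lambda_{\min}=1$ and describe an individual by its *gap* $y=\Lambda_{\max}-x$. For an underlying jump distribution $\pi$, the transition density of Ref. [3] is

$$
k(y,y')=\frac{\pi(y-y')}{\int_{qy}^1\pi(y-v)\,dv},\qquad qy\le y'\le1 .
$$

We use only the following property.

**(K)** The transition density $k$ is positive and Hölder continuous on the closed set $\{0\le y\le1,\ qy\le y'\le1\}$, and vanishes outside it.

This holds whenever $\pi$ is positive and Hölder on $[-1,\gamma]$, which includes flat, Gaussian and symmetric stable jumps. The constant in Eq. (2) is

$$
c=k(0,0)=\pi(0)\Big/\int_{-1}^0\pi(v)\,dv .
$$

We set $w=k/c$ and $\bar k=\max k$. Constants $C$ and $b$ are positive and may change from line to line.

Let $Y_t$ be the gap along one lineage. Since $k(y,y')$ is bounded below for $y'\in[q,1]$, Doeblin's theorem applies. There is a unique stationary density $f(y')=\int f(y)k(y,y')\,dy$, and the law of $Y_t$ converges to it in total variation, uniformly in $Y_0$.

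The *lag* behind the Gompertz edge is $D_t=Y_t-q^tY_0\in[0,1]$. Write $p_t(y,\varepsilon)=\mathbb P_y(D_t\le\varepsilon)$. The lag $D_{r+\ell}$ is the sum of $q^\ell D_r$ and the lag of the chain restarted at time $r$. Hence

$$
p_{r+\ell}(y,\varepsilon)=\mathbb E_y\,p_\ell\!\left(Y_r,\varepsilon-q^\ell D_r\right). \tag{3}
$$

A *genealogy* is a given forest whose roots, the founders, live at time 0 and have given gaps. Each child draws its gap from $k$, starting at the gap of its parent, independently of the other draws. Let $N$ individuals be alive at time $t$, and let $g_t=\Lambda_{\max}-X_t^{(N)}$ be their smallest gap. Let $Q_r$ count the ordered pairs of distinct individuals among them whose most recent common ancestor lived at time $t-r$. We assume:

**(G)** $Q_r\le N B_N^{\,r}$ for $1\le r\le2\tau$, where $B_N\ge1$ is a fixed sequence with $\log B_N=o(\tau)$.

**(F)** All founders have gap at least $y$, for a fixed $y>0$. For each $\eta>0$ there is $\theta>0$ such that at least $\theta N$ of the individuals descend from founders with gap at most $(1+\eta)y$.

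Condition (G) holds for independent walkers and for any forest with bounded offspring numbers. In the Wright–Fisher model $\mathbb EQ_r\le N$, so it holds with $B_N=\tau$ with probability tending to one. Condition (F) holds if all founders have the same gap. It also holds, with probability tending to one, for independent walkers drawn from an initial distribution whose support begins at gap $y$.

## IV. Analytical characterization of the distribution near the bound

*(a) An exact representation.* In the variable $q^{-j}Y_j$, the soft bound says only that the trajectory is nondecreasing. This turns the distribution of the lag into an average over order statistics.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of unit rate. Put $\zeta_{j,n}=n\Gamma_j/\Gamma_{n+1}$ and $\zeta_{j,\infty}=\Gamma_j$. For $n\in\{1,2,\dots,\infty\}$ and $h\ge0$, define

$$
W_n(y,h)=\mathbb E\prod_{j=1}^n w(y_{j-1},y_j),\qquad y_0=y,\quad y_j=q^j(y+h\zeta_{j,n}). \tag{4}
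$$

For finite $n$ we claim that

$$
p_n(y,\varepsilon)=V_n(\varepsilon)\,W_n(y,h),\qquad
V_n(\varepsilon)=\frac{(c\varepsilon)^n}{n!\,q^{n(n-1)/2}},\qquad h=\frac{\varepsilon}{nq^n}. \tag{5}
$$

To see this, substitute $y_j=q^j(y+z_j)$ in the integral of $\prod_j k(y_{j-1},y_j)$ over the event $D_n\le\varepsilon$. The Jacobian is $q^{n(n+1)/2}$. The domain becomes the simplex $0\le z_1\le\dots\le z_n\le nh$, of volume $(\varepsilon q^{-n})^n/n!$. A uniform point of this simplex has the law of $(h\zeta_{j,n})_{j\le n}$, which proves Eq. (5).

Since $w\le\bar k/c$, Eqs. (3) and (5) also give

$$
p_r(y,\varepsilon)\le(\bar k\varepsilon)^\ell\,q^{-\ell(\ell-1)/2}\qquad(1\le\ell\le r). \tag{6}
$$

The Appendix proves the following fact.

**Lemma 1.** *For every $A$, the function $(n,y,h)\mapsto W_n(y,h)$ is continuous and strictly positive on the compact set $\{1,2,\dots,\infty\}\times[0,1]\times[0,A]$.*

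On this set the functions $W_n$ are therefore equicontinuous, bounded between two positive constants, and uniformly convergent to $W_\infty$.

*(b) Asymptotics uniform in time.* Only the last $n$ steps are strongly constrained by the event $D_t\le\varepsilon$, where $nq^n\approx\varepsilon$. If $t$ is shorter than this, all steps are constrained.

Fix $A\ge1$ and let $h=\varepsilon/(nq^n)$. Call $(t,n,\varepsilon)$ *admissible* if either $n=t$ and $h\le A$, or $1\le n<t$ and $1/A\le h\le A$. Define

$$
G_{t,n}(y,h)=\mathbb E_y\!\left[e^{-D_{t-n}/h}\,W_n(Y_{t-n},h)\right],\qquad
\Psi(h)=\int_0^1 f(y)\,e^{-y/h}\,W_\infty(y,h)\,dy .
$$

In particular $G_{t,t}=W_t$.

**Proposition 2.** *As $\varepsilon\to0$, uniformly over $y\in[0,1]$ and admissible triples,*

$$
p_t(y,\varepsilon)=(1+o(1))\,V_n(\varepsilon)\,G_{t,n}(y,h). \tag{7}
$$

*In the admissible range the factors $G_{t,n}$ are bounded between two positive constants and are equicontinuous in $h$. They converge uniformly to $\Psi(h)$ when both $n$ and $t-n$ tend to infinity.*

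*Proof.* For $n=t$, Eq. (7) is the identity (5). For $n<t$, the inequality $nq^n\le A\varepsilon$ forces $n\to\infty$. With $r=t-n$ and $n>A$, Eqs. (3) and (5) give

$$
p_t(y,\varepsilon)=V_n(\varepsilon)\,\mathbb E_y\!\left[\Big(1-\frac{D_r}{nh}\Big)^{n}W_n\!\Big(Y_r,\,h-\frac{D_r}{n}\Big)\right].
$$

Since $D_r/h\le A$, the power equals $(1+o(1))e^{-D_r/h}$ uniformly. Lemma 1 then yields Eq. (7), the bounds and the equicontinuity. The last claim follows from $D_r=Y_r-q^ry$, the convergence of $W_n$, and Doeblin's theorem. ∎

*(c) The stationary shoulder.* We can now describe the end of the shoulder for any jump distribution. Let $F(\varepsilon)=\int_0^\varepsilon f$, and let $\nu$ be the large root of $\nu q^\nu=\varepsilon$. As $\varepsilon\to0$,

$$
F(\varepsilon)\sim\frac{(ec)^\nu\,q^{\nu(\nu+1)/2}}{\sqrt{2\pi\nu}}\,\Theta(\nu),\qquad f(\varepsilon)\sim\frac\nu\varepsilon F(\varepsilon), \tag{8}
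$$

where $\Theta(s)=c^{-s}q^{-s(s+1)/2}\,\Psi(q^s)$ is continuous, positive and of period one.

To prove periodicity, condition Eq. (4) on $\Gamma_1$. The remaining trajectory has the same form, with starting point $y_1$ and parameter $qh$. Thus

$$
e^{-y/h}W_\infty(y,h)=\frac1{cqh}\int k(y,y')\,e^{-y'/(qh)}\,W_\infty(y',qh)\,dy' .
$$

Integrating against $f$ gives $\Psi(qh)=cqh\,\Psi(h)$, which is equivalent to $\Theta(s+1)=\Theta(s)$.

Next take $n=\lfloor\nu\rfloor$ and $s=\nu-n$, so that $h\sim q^s$. Setting $y=0$ and letting $t\to\infty$ in Eq. (7) gives $F(\varepsilon)\sim V_n(\varepsilon)\Psi(q^s)$. The first relation in Eq. (8) follows from $\nu^n/n!\sim e^\nu/\sqrt{2\pi\nu}$ and

$$
n\nu-\tfrac12n(n-1)+\tfrac12s(s+1)=\tfrac12\nu(\nu+1).
$$

Finally, $f(\varepsilon)=\int_0^{\varepsilon/q}f(y)k(y,\varepsilon)\,dy\sim cF(\varepsilon/q)$. Apply Eq. (7) to $\varepsilon/q$ with index $n-1$. The parameter $h$ changes by $o(1)$, and $V_{n-1}(\varepsilon/q)=nV_n(\varepsilon)/(c\varepsilon)$. This gives the second relation.

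## V. Dynamics of the maximum in a finite population

Our main result is the precise form of Eq. (1).

**Theorem 3.** *Assume (K), (G) and (F). For every $\eta>0$ there are $b>0$ and $N_0$ such that, for all $N\ge N_0$ and all $t\ge1$,*

$$
\mathbb P\left(\left|\frac{g_t}{q^ty+\delta_N}-1\right|>\eta\right)\le e^{-b\tau}. \tag{9}
$$

*Suppose also that the population has size $N$, and satisfies these conditions with the same $B_N$ and $\theta$, at all times $1\le t\le T_N$. Then*

$$
\max_{1\le t\le T_N}\left|\frac{g_t}{q^ty+\delta_N}-1\right|\to0\ \text{in probability}
\quad\Longleftrightarrow\quad \log T_N=o(\tau).
$$

The maximum thus follows a Gompertz curve with carrying capacity $K_N=\exp(\Lambda_{\max}-\delta_N)$. The uncorrected law $g_t\sim q^ty$ holds if and only if $\tau-\alpha^{-1}\log\tau-t\to+\infty$.

*(a) The scale of the smallest lag.* For the rest of this section, set

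$$
n=\min(t,\lfloor\tau\rfloor),\qquad a=\frac1c\Big(\frac{n!}{N}\Big)^{1/n}q^{(n-1)/2},\qquad h_*=\frac a{nq^n}.
$$

These choices make $NV_n(ua)=u^n$ for all $u>0$. Using $\log N=\alpha\tau^2/2$, we find

$$
h_*=\frac{(n!)^{1/n}}{n\,c\sqrt q}\,e^{-\alpha(\tau^2-n^2)/2n},\qquad
\frac a{\delta_N}=\frac{e\,(n!)^{1/n}}{\tau}\,e^{-\alpha(\tau-n)^2/2n}. \tag{10}
$$

Since $1/e\le(n!)^{1/n}/n\le1$, Eq. (10) has two consequences.

1. We have $h_*\le Cq^{\tau-n}$, and $h_*$ is bounded below when $n<t$. So $(t,n,ua)$ is admissible for $u$ in any compact subset of $(0,\infty)$, with $A$ independent of $N$ and $t$.
2. We have $a\le e\delta_N$ for all $t$. By Stirling's formula, $a/\delta_N\to1$ uniformly for $t\ge\tau-\tau^{1/3}$.

*(b) Relatives reach the edge almost independently.* The next lemma explains why the genealogy does not appear in Eq. (1). Let $R=\min(t,2n)$, and let $\mathcal F$ record all gaps up to time $t-R$.

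**Lemma 4.** *Assume (K) and (G), and fix $A$ and $\theta$. Let $\varepsilon=ua$ with $0<u\le\tau$ and $(t,n,\varepsilon)$ admissible. Let $I$ be a set of at least $\theta N$ individuals alive at time $t$, and let $S$ count those with lag at most $\varepsilon$. Then, uniformly as $N\to\infty$,*

$$
\mathbb P(S=0\mid\mathcal F)=e^{-(1+o(1))\mu},\qquad \mu=\mathbb ES\asymp u^n. \tag{11}
$$

*Proof.* For large $N$ we have $\varepsilon\le e\tau\delta_N\le q^{3\tau/4}$. Proposition 2 gives $\mu\asymp NV_n(\varepsilon)=u^n$.

We first show that conditioning on $\mathcal F$ changes the success probability of each individual by a factor $1+o(1)$. If $t\le2n$ there is no conditioning. Otherwise $n=\lfloor\tau\rfloor$. If the ancestor at time $t-2n$ has gap $y'$ and lag $d$, the conditional probability is $p_{2n}(y',\varepsilon-q^{2n}d)$. Here $q^{2n}d/\varepsilon\le Aq^n/n$. By Proposition 2, both the conditional and the unconditional probability equal $(1+o(1))V_n(\varepsilon)\Psi(uh_*)$.

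Now divide $I$ into families according to the ancestor at time $t-R$. Their counts $S_i$ are independent given $\mathcal F$. Put

$$
\mu_i=\mathbb E[S_i\mid\mathcal F],\qquad \beta_i=\mathbb E[S_i(S_i-1)\mid\mathcal F].
$$

We have just shown that $\sum_i\mu_i=(1+o(1))\mu$.

By (G), a family of size $s$ satisfies $s(s-1)\le2\tau NB_N^{2\tau}=N^{1+o(1)}$. Therefore $\max_i\mu_i\le CN^{1/2+o(1)}\tau^\tau/N\to0$.

Consider two relatives whose lineages split $r\le R$ generations ago. Condition on the whole trajectory of the first. The second can succeed only if the lag it accumulated since the split is at most $\varepsilon$. Apply Eq. (6) with $\ell=\min(r,n)$, noting that $r/2\le\ell\le\tau$. For large $N$ this probability is at most $(\bar kq^{\tau/4})^{r/2}$. Hence

$$
\sum_i\beta_i\le C\,NV_n(\varepsilon)\sum_{r\ge1}\left(B_N\,\bar k^{1/2}q^{\tau/8}\right)^r=o(\mu).
$$

The Bonferroni inequalities give $\mu_i-\beta_i/2\le\mathbb P(S_i\ge1\mid\mathcal F)\le\mu_i$. Multiplying the probabilities $\mathbb P(S_i=0\mid\mathcal F)$ over the families proves Eq. (11). ∎

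*(c) Proof of Theorem 3.* Take $0<\eta<1/2$. Let $I$ be the set of individuals whose founders have gap at most $(1+\eta)y$.

Suppose first that $t\ge\tau-\tau^{1/3}$, so that $n\ge\tau/2$ for large $N$. By Proposition 2 and a union bound, the probability that some individual has lag at most $(1-\eta)a$ is at most $C(1-\eta)^n$. By Lemma 4, the probability that no member of $I$ has lag at most $(1+\eta)a$ is at most $\exp[-b(1+\eta)^n]$. Outside these two events,

$$
q^ty+(1-\eta)a\le g_t\le(1+\eta)(q^ty+a),
$$

and $a\sim\delta_N$.

Suppose next that $t<\tau-\tau^{1/3}$. Then $n=t$ and $\tau h_*\le C\tau q^{\tau^{1/3}}\to0$, so Lemma 4 applies with $u=\tau$. Since $u^n\ge\tau$, we have

$$
q^ty\le g_t\le(1+\eta)q^ty+\tau a
$$

except with probability $e^{-b\tau}$. In this range $\tau a$ and $\delta_N$ are both $o(q^ty)$, uniformly. As $\eta$ is arbitrary, the two cases prove Eq. (9).

If $\log T_N=o(\tau)$, a union bound over $t$ gives the simultaneous statement.

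Conversely, suppose $T_N\ge e^{\lambda\tau}$ along a subsequence, for some $\lambda>0$. Choose $\eta>0$ with $1-\eta>e^{-\lambda/2}$, and let $n=\lfloor\tau\rfloor$. Consider the times $4n,6n,8n,\dots$ up to $T_N$. At each of them, Lemma 4 shows that some lag is at most $(1-\eta)a$ with probability at least $b(1-\eta)^n$, conditionally on the history up to $2n$ steps earlier. The probability that this never happens is at most $\exp(-be^{\lambda\tau/2}/\tau)$, which tends to zero. When it does happen,

$$
g_t\le q^{4n}+(1-\eta)a=(1-\eta+o(1))\,\delta_N .
$$

Simultaneous convergence therefore fails. ∎

*(d) Fluctuations.* A single formula describes the distribution of the maximum at all times.

**Theorem 5.** *Assume (K) and (G), and let all founders have gap $y$. For every $x>0$, as $N\to\infty$,*

$$
\sup_{t\ge1}\left|\,\mathbb P\!\left[\Big(\frac{g_t-q^ty}{a}\Big)^{n}>x\right]-e^{-x\,G_{t,n}(y,h_*)}\right|\to0. \tag{12}
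$$

*Proof.* Apply Lemma 4 to the whole population with $u=x^{1/n}$. By Eq. (7), $\mu=(1+o(1))\,x\,G_{t,n}(y,uh_*)$. Moreover $|u-1|h_*\le Cq^{\tau-n}/n$, which tends to zero uniformly over $1\le n\le\tau$. Equicontinuity of $G_{t,n}$ completes the proof. ∎

At fixed $t$, the smallest lag is of order $N^{-1/t}$. Its limit law is Weibull with index $t$, and $G_{t,n}\to\prod_{j=1}^t w(q^{j-1}y,q^jy)$. When $t\to\infty$ with $N$, the variable

$$
-n\log\frac{g_t-q^ty}{a}-\log G_{t,n}(y,h_*)
$$

converges to the standard Gumbel law. Once $t-\tau\to\infty$, the factor $G_{t,n}$ becomes $\Psi(h_*)$ and no longer depends on the initial condition.

*(e) A growing clade.* Let the genealogy be a Galton–Watson tree with one founder, mean offspring number $m>1$ and finite offspring variance. Then, almost surely on survival,

$$
g_t\sim\frac1{ec}\sqrt{\frac{2t\log m}{\alpha q}}\;\exp\!\left(-\sqrt{2\alpha t\log m}\right). \tag{13}
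$$

To prove this, recall that the population size satisfies $N_t/m^t\to W$, with $0<W<\infty$ almost surely on survival [11]. Summing over common ancestors gives $\mathbb EQ_r\le Cm^{t+r}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $Q_r\le m^t(mt^2)^r$ for all $r\ge1$ and all large $t$.

On survival, (G) therefore holds for large $t$ with $B_N=(\log N)^4$. Condition on the tree and apply Eq. (9). Since $\tau\asymp\sqrt t$, the bounds are summable in $t$, so $g_t\sim q^ty+\delta_{N_t}$ almost surely. Finally, $q^t=o(\delta_{N_t})$ and $\delta_{N_t}\sim\delta_{m^t}$, which gives Eq. (13).

Even exponential growth of the population is thus too slow for the maximum to keep up with the Gompertz edge.

## VI. Discussion and Conclusions

The Gompertz form of the maximum survives in a population of constant size, but its plateau is not the ceiling. The plateau depends on the number of individuals and, through $c$, on the jump distribution. The independence from the jump distribution found in Ref. [3] applies to the first term of Eq. (1) only.

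The effect can be large at the values $\gamma=0.2$ and $N=4000$ quoted for mammals in Ref. [3]. There $\tau\approx8.6$, which is too small to rely on asymptotics, but a flat jump distribution allows an exact bound. In that case $Y_{t+1}$ is uniform on $[qY_t,1]$, and direct integration gives

$$
\mathbb E\left[(s+1)Y_{t+1}^s-sY_{t+1}^{s-1}\mid Y_t\right]=(qY_t)^s .
$$

All negative stationary moments are finite by Eq. (8). Taking $s\to0$ and then $s=-1,-2,\dots$, we obtain

$$
\mathbb E\,Y^{-\ell}=(1+\alpha)\prod_{j=1}^{\ell-1}\frac{q^{-j}+j-1}{j}.
$$

This moment recursion is known [12], because the flat stationary law is the exponential functional of a Poisson process with drift; see Ref. [13] for its density. At $q=0.8$ the product gives $\mathbb EY^{-16}<4100$.

The flat chain is monotone, so a lineage started at $y=1$ has a stochastically larger gap than a stationary one. For founders at the lower bound, any genealogy and any given time,

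$$
\mathbb P(g_t\le1/4)\le4000\cdot4100\cdot4^{-16}<0.004 .
$$

With probability above 99%, the largest individual misses the ceiling by more than a quarter of the whole logarithmic range. The Gompertz edge passes that level at $t=7$. Empirical jump distributions are not flat, so this is a statement about the model and not a fit to data.

The linear form of the bound is not essential. Suppose jumps obey $y'\ge\varphi(y)$, where $\varphi$ is $C^2$ on $[0,1]$, with $\varphi'>0$, $\varphi(0)=0$, $\varphi'(0)=q$, and $\varphi(y)<y$ for $y>0$. Let $k$ be positive and Hölder on the allowed set. The iterates $\varphi^{\circ j}$ and their derivatives are $O(q^j)$. The classical Koenigs function $\chi=\lim_j q^{-j}\varphi^{\circ j}$ therefore has the positive Lipschitz derivative $\prod_{j\ge0}\varphi'(\varphi^{\circ j})/q$, with $\chi'(0)=1$ and $\chi\circ\varphi=q\chi$.

The variable $\chi(y)/\chi(1)$ then satisfies (K), with $c$ replaced by $c\chi(1)$. Changing back to $y$, Theorem 3 holds with $\varphi^{\circ t}(y)+\delta_N$ in place of $q^ty+\delta_N$, and with the same $\delta_N$. This covers the allometric bound proposed in Ref. [3] whenever its maintenance cost is at most its development cost, without assuming that the two are close.

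Our results assume that the genealogy is independent of size. Size-dependent extinction, as in the model of Ref. [14], is not covered. Within the neutral setting they suggest a test: clades of different diversity, evolving under the same bound, should saturate at different maxima, separated according to Eq. (2).

## Appendix

This appendix proves Lemma 1. Let $\kappa$ be a Hölder exponent of $k$. Since $w(0,0)=1$, condition (K) gives $|\log w(y,y')|\le C(y^\kappa+y'^\kappa)$ on the allowed set.

*Uniform integrability.* Put $\Xi_n=\max(1,\sup_{j\le n}\zeta_{j,n}/j)$. The ratios $\zeta_{j,n}/j$ are running averages of exchangeable variables, so they form a reversed martingale in $j$. For every integer $\ell\ge2$ we have $\mathbb E\zeta_{1,n}^\ell\le\ell!$. By Doob's inequality, every moment of $\Xi_n$ is bounded uniformly in $n\le\infty$.

For $h\le A$, the trajectory in Eq. (4) satisfies

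$$
y_j\le q^j(1+A\,\Xi_n j)\le C\,\Xi_n\,q^{j/2}. \tag{A1}
$$

It follows that $\sum_j\min(1,y_j)^\kappa\le C(1+\log\Xi_n)$. The product in Eq. (4) vanishes if some $y_j>1$, and is otherwise at most $C\,\Xi_n^{\,C}$. These products are therefore uniformly integrable.

*Continuity.* Let $(n_i,y^{(i)},h_i)\to(n,y,h)$. Since $n/\Gamma_{n+1}\to1$ almost surely, each point $y_j$ of the trajectory converges almost surely, and $\sup_n\Xi_n$ is almost surely finite. By Eq. (A1), the product of the factors with $j>J$ tends to one as $J\to\infty$, uniformly in $i$.

The trajectories always satisfy $y_j\ge qy_{j-1}$. Each remaining factor thus converges unless a limiting point $y_j$ with $j\ge1$ equals 1. For $h>0$ this has probability zero. For $h=0$ it is impossible, since $y_j=q^jy<1$. The products converge almost surely, and uniform integrability gives convergence of their expectations.

*Positivity.* The product is positive if all $y_j\le1$, because its logarithm then converges absolutely. This occurs whenever $A\zeta_{j,n}\le q^{-j}-1$ for all $j$. For finite $n$ that event has positive probability.

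For $n=\infty$, choose $J$ so large that, with probability at least $1/2$,

$$
A(\Gamma_j-\Gamma_J)\le\tfrac12(q^{-j}-1)\qquad\text{for all }j>J.
$$

This is possible because $\sup_j\Gamma_j/j$ is almost surely finite. Independently, $A\Gamma_J\le\frac12(q^{-1}-1)$ has positive probability. Together the two events imply the required inequalities. ∎
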